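# Sharp local energy decay for time-dependent wave equations, with or without trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kian proved that in even dimensions $n\ge4$, for a time-periodic non-trapping metric satisfying a resolvent condition, the cut-off wave propagator is $O(1/(t\ln^2t))$. We show that its norm is asymptotic to $c\,t^{1-n}$, with an explicit constant independent of the metric, and we remove the non-trapping assumption. More generally, for all $n\ge2$ and without periodicity, any uniform decay of local energy forces the solution to agree locally with the free solution up to $O(t^{-n-1})$. For smooth periodic metrics we characterize this decay by a red-shift condition on rays and the absence of outgoing modes. We also give explicit trapping metrics for which it holds.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and consider
$$Pu:=\partial_t^2u-\operatorname{div}(a(t,x)\nabla u)=0,\qquad (u,u_t)|_{t=s}=f=(f_1,f_2).\tag{1}$$
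Throughout, $a\in C^1(\mathbb R_t;L^\infty(\mathbb R^n))$ is a real symmetric matrix with
$$\Lambda^{-1}I\le a\le\Lambda I,\qquad|\partial_ta|\le\Lambda,\qquad a=I\ \text{ for }|x|\ge\rho.\tag{2}$$

Let $\mathcal H=H^1(\mathbb R^n)\times L^2(\mathbb R^n)$, with norm $\|\cdot\|$. Let $B_R=\{|x|<R\}$, and let $\mathcal H_R$ be the subspace of data supported in $\overline{B_R}$. Put
$$|f|_R^2=\int_{B_R}\big(|\nabla f_1|^2+|f_2|^2\big),\qquad\|f\|_R^2=|f|_R^2+\int_{B_R}|f_1|^2.$$
Thus $|f|_\infty$ is the energy norm.

Problem (1) is well posed in $\mathcal H$ [LM, Ch. 3, §8]. By the energy inequality, its propagator satisfies $\|U(t,s)\|\le C(\Lambda)$ for $|t-s|\le1$. We write $U_0(t)$ for the free propagator and set
$$V(t,s)=U(t,s)-U_0(t-s).$$

### 1.2 Known results

Suppose $a$ is smooth and $T$-periodic in $t$, and $n\ge3$. Kian [K1] makes two assumptions.

- **(H1)** The metric is non-trapping: rays leave each ball in uniformly bounded time.
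- **(H2)** For $\psi_1,\psi_2\in C_c^\infty$ equal to $1$ on $B_{\rho+1+3T}$, the operator $\psi_1(U(T,0)-e^{-i\theta})^{-1}\psi_2$ continues holomorphically from $\operatorname{Im}\theta\gg1$ to $\operatorname{Im}\theta>0$. For odd $n$ it continues across the real axis. For even $n$ it is continuous up to $\mathbb R\setminus2\pi\mathbb Z$ and bounded near $0$.

His main theorem states that under (H1) and (H2), for even $n\ge4$ and $\chi,\psi\in C_c^\infty(B_{\rho+1})$,
$$\|\chi U(s+\tau,s)\psi\|_{\mathcal L(\dot H^1\times L^2)}\le\frac{C}{(1+\tau)\ln^2(e+\tau)}.\tag{3}$$
For odd $n$ the same assumptions give exponential decay [K0, K1].

To my knowledge, (3) is the best previously known bound for periodic metrics in even dimensions. The same rate is obtained for moving obstacles [K2] and periodic potentials [K3], following Petkov [P]. These works rest on Vainberg's expansion [Va] in powers of $t$ and $\ln t$, which leaves the exponents undetermined.

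Sharp rates are known for *time-independent* coefficients; see Bouclet–Burq [BB] and, for radial metrics with $n=2$, Gautam [G]. In the stationary case it is also known that uniform decay improves itself (Morawetz [Mo], Kawashita [Ka], Vodev [Vo]). The sharp nonstationary results of Metcalfe–Tataru–Tohaneanu [MTT] and Luk–Oh [LO] concern odd dimensions and coefficients whose time derivatives decay. Yang [Y] obtains polynomial upper bounds in time-dependent media for $n=3$.

Some hypothesis is unavoidable, since periodic metrics can have exponentially growing solutions [CR].

### 1.3 New results

For even $n$ let
$$\omega(\tau)=(1+\tau)^{-n-1},\qquad\gamma_n=\frac{(-1)^{n/2-1}(n-3)!!}{(2\pi)^{n/2}},$$
where $(-1)!!=1$. For odd $n$, $\omega(\tau)$ denotes $e^{-\delta\tau}$ for some $\delta>0$.

The first theorem requires no periodicity, no geometric assumption and no regularity in $x$.

**Theorem 1.** Let $n\ge2$, assume (2), and fix $R_0>\rho$. There is $\varepsilon_0=\varepsilon_0(n,\rho,\Lambda,R_0)>0$ such that the following are equivalent. The suprema are over $s\in\mathbb R$ and $f\in\mathcal H_{R_0}$ with $\|f\|\le1$.

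- **(a)** For a single $L\ge1/\varepsilon_0$, $\ \sup\frac1L\int_0^L|U(s+\tau,s)f|_{R_0}\,d\tau\le\varepsilon_0$.
- **(b)** $\sup|U(s+\tau,s)f|_{R_0}\to0$ as $\tau\to+\infty$.
- **(c)** $\sup\int_0^\infty|U(s+\tau,s)f|_{R_0}^2\,d\tau<\infty$.
- **(D)** For every $R$ there is $C_R$ such that
$$\|U(t,s)f-U_0(t-s)f\|_R\le C_R\,\omega(t-s)\|f\|\qquad(t\ge s,\ f\in\mathcal H_R).$$

If these hold and $n$ is even, then for $f\in\mathcal H_R$ and $\tau=t-s\ge1$,
$$\begin{aligned}u(t)&=\gamma_n\tau^{1-n}\!\int f_2-(n-1)\gamma_n\tau^{-n}\!\int f_1+O_{H^1(B_R)}\big(\tau^{-n-1}\|f\|\big),\\ u_t(t)&=-(n-1)\gamma_n\tau^{-n}\!\int f_2+O_{L^2(B_R)}\big(\tau^{-n-1}\|f\|\big),\end{aligned}\tag{4}$$
uniformly in $s$.

Now let $a$ be $T$-periodic. We introduce three conditions.

**(B)** For some $\psi_1,\psi_2\in C_c^\infty$ equal to $1$ on $B_{\rho+T}$, the series $F(z)=\sum_{m\ge0}z^m\psi_1U(mT,0)\psi_2$ extends to a bounded holomorphic $\mathcal L(\mathcal H)$-valued function on $|z|<1$.

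**(M)** There is no *outgoing mode* with $|\lambda|\ge1$. By this we mean a nonzero $f\in\mathcal H_{\rm loc}$ such that
$$U(T,0)f=\lambda f,\qquad\lambda^{-m}U_0(mT)f\to0\ \text{ in }\mathcal H_{\rm loc}\text{ as }m\to\infty.$$
The second requirement says that no free wave arrives from the infinite past.

For smooth $a$, a *ray* is a trajectory $(x(t),\xi(t))$, with $\xi\neq0$, of the Hamiltonian $H=(a(t,x)\xi\cdot\xi)^{1/2}$. With the convention $\sup\emptyset=0$, set
$$\beta_R(t)=\sup\Big\{\frac{|\xi(t)|}{|\xi(0)|}:\ \text{rays with }|x(0)|\le R,\ |x(t)|\le R\Big\}.$$

**(R)** For every $R\ge\rho$, $\beta_R(t)\to0$ as $t\to+\infty$.

Non-trapping gives $\beta_R(t)=0$ for large $t$. Condition (R) permits trapped rays, provided they lose frequency.

**Theorem 2.** Let $a$ satisfy (2) and be $T$-periodic.

1. If $n\ge3$, then (H2), (B) and (D) are equivalent.
2. If $n\ge2$ and $a$ is smooth, then (D) holds if and only if both (R) and (M) hold.

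In particular, Kian's theorem takes the following optimal form.

**Corollary 3.** Let $n\ge4$ be even, and let $a$ be periodic and satisfy (2) and (H2). Then for all $\chi,\psi\in C_c^\infty$, uniformly in $s$ as $\tau\to+\infty$,
$$\|\chi U(s+\tau,s)\psi\|_{\mathcal L(\dot H^1\times L^2)}=|\gamma_n|\,\|\nabla\chi\|_{L^2}\|\psi\|_{L^2}\,\tau^{1-n}+O(\tau^{-n}).$$

Indeed, multiplication by $\psi$ maps $\dot H^1\times L^2$ boundedly into some $\mathcal H_R$. By (4), the operator is therefore $f\mapsto\gamma_n\tau^{1-n}(\int\psi f_2)(\chi,0)$ up to $O(\tau^{-n})$.

Removing (H1) strictly enlarges the class of metrics.

**Theorem 4.** For every $n\ge2$ there are smooth, scalar, time-periodic coefficients $a$ satisfying (2), arbitrarily close to $1$ in $L^\infty$, which satisfy (D) and have a ray that stays on the unit circle for all time.

So, contrary to a remark in the introduction of [K1], non-trapping is not necessary for uniform local energy decay.

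Section 7 adds lower-order terms and Strichartz estimates, including the endpoint $p=2$ excluded in [K1].

## 2. One time step

In this section, constants depend only on $n,\rho,\Lambda,R$. Let
$$X=\Big\{g\in\mathcal H_{\rho+1}:\ \int g_1=\int g_2=0\Big\}.$$
The localization in the next lemma is also used in [K1]. The two cancellation properties are what give the exponent $n+1$ and allow $n=2$.

**Lemma 5.** Let $0\le t-s\le1$ and $V=V(t,s)$.

1. $V$ maps $\mathcal H$ into $X$.
2. $Vf=0$ if $f_1$ and $f_2$ are both constant on $B_{\rho+1}$.
3. $\|Vf\|\le C|f|_{\rho+1}$.

*Proof.* Let $u$ and $u_0$ be the perturbed and free solutions with data $f$ at time $s$. The difference $w=u-u_0$ has zero data and satisfies
$$\Box w=\operatorname{div}((a-I)\nabla u).$$
The source is supported in $\overline{B_\rho}$, so $w$ is supported in $\overline{B_{\rho+1}}$ up to time $s+1$. Testing against a cutoff equal to $1$ near this ball gives $\frac{d^2}{dt^2}\int w=0$. This proves 1.

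If $f=(c_1,c_2)$ on $B_{\rho+1}$, then $u_0(t')=c_1+c_2(t'-s)$ on $B_\rho$ for $s\le t'\le s+1$. Hence $(a-I)\nabla u_0=0$ for these times, and $u=u_0$ by uniqueness. This proves 2.

Let $c$ be the mean of $f_1$ over $B_{\rho+1}$. By Poincaré's inequality and Sobolev extension, there is $\tilde f\in\mathcal H$ equal to $f-(c,0)$ on $B_{\rho+1}$ with $\|\tilde f\|\le C|f|_{\rho+1}$. By 2, $Vf=V\tilde f$, which proves 3. ∎

Thus $V$ and $U=U_0+V$ extend continuously to $\mathcal H_{\rm loc}$. Combining the lemma with the free local energy inequality gives, for $0\le t-s\le1$ and $R\ge\rho$,
$$|U(t,s)f|_R\le C|f|_{R+1},\qquad\|U(t,s)f\|_R\le C\|f\|_{R+1},\qquad U(t,s)\mathcal H_R\subset\mathcal H_{R+1}.\tag{5}$$

For even $n$, the free fundamental solution equals $\gamma_n(\tau^2-|x|^2)^{(1-n)/2}$ in $|x|<\tau$. For $|x|\le2R$ and $\tau\ge4R$, its difference from $\gamma_n\tau^{1-n}$ is $O(\tau^{-n-1})$, and so is every derivative of this difference. Therefore, for $f\in\mathcal H_R$ and $\tau\ge1$,
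$$\|U_0(\tau)f-(p_f(\tau),p_f'(\tau))\|_R\le C\tau^{-n-1}\|f\|,\tag{6}$$
where
$$p_f(\tau)=\gamma_n\tau^{1-n}\int f_2-(n-1)\gamma_n\tau^{-n}\int f_1.$$

The function $p_f$ is independent of $x$, and it vanishes when $f\in X$. So for $R\ge\rho+1$, $\tau\ge0$ and $V$ as in Lemma 5,
$$\begin{aligned}\|VU_0(\tau)f\|&\le C(1+\tau)^{-n-1}\|f\|&&(f\in\mathcal H_R),\\ \|U_0(\tau)g\|_R&\le C(1+\tau)^{-n-1}\|g\|&&(g\in X).\end{aligned}\tag{7}$$
For odd $n$, both left sides vanish for $\tau>2R$ by Huygens' principle, so (7) holds as well.

## 3. A renewal lemma

The proof below cuts a sum over paths at an intermediate time. This idea is borrowed from the Simon–Lieb inequality in statistical mechanics [Si, Li]. The conclusion is related to weighted Wiener lemmas and to Datko's theorem [Da].

**Lemma 6.** Let $A_{jk}$, for integers $j>k$, be operators on a Banach space with
$$\|A_{jk}\|\le C_0(j-k)^{-\nu},\qquad C_0>0,\quad\nu>2.$$
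Define
$$S_{kk}=I,\qquad S_{jk}=\sum_{k\le i<j}A_{ji}S_{ik},\qquad\sigma=C_0\sum_{d\ge1}d^{1-\nu}.$$
Suppose that for one integer $N\ge1$,
$$\frac1N\sum_{i=0}^{N-1}\|S_{k+i,k}\,g\|\le\frac{\|g\|}{2\sigma}\qquad\text{for all }k\text{ and }g.\tag{8}$$
Then $\|S_{jk}\|\le C(1+j-k)^{-\nu}$. If also $A_{jk}=0$ for $j-k>D$, then $\|S_{jk}\|\le C\,2^{-(j-k)/(N+D)}$.

*Proof.* Put $b_m=\sup_k\|S_{k+m,k}\|$. By induction, $b_m\le(1+C_0)^m<\infty$.

The operator $S_{jk}$ is the sum of the products $A_{i_ri_{r-1}}\cdots A_{i_1i_0}$ over all chains $k=i_0<\dots<i_r=j$. Let $1\le M\le m$. Each chain from $k$ to $k+m$ has exactly one step that starts below $k+M$ and ends at or above it. Hence
$$S_{k+m,k}=\sum_{0\le i<M\le l\le m}S_{k+m,k+l}\,A_{k+l,k+i}\,S_{k+i,k}.$$

Let $m\ge N$. Apply this identity to $g$ and average over $M=1,\dots,N$. A pair $(i,l)=(i,i+d)$ occurs only if $i<N$, and then for at most $\min(d,N)$ values of $M$. Thus
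$$\|S_{k+m,k}g\|\le\frac1N\sum_{i=0}^{N-1}\|S_{k+i,k}g\|\sum_{d=1}^{m-i}\min(d,N)\,C_0d^{-\nu}\,b_{m-i-d}.$$
By (8),
$$b_m\le\max_{0\le i<N}\sum_{d=1}^{m-i}w_d\,b_{m-i-d}\quad(m\ge N),\qquad w_d=\frac{C_0\min(d,N)}{2\sigma d^{\nu}}.\tag{9}$$
Note that $\sum_d w_d\le\frac12$ and $w_d\le Nd^{-\nu}$.

Fix $\eta\in(0,\frac12)$ with $(1-2\eta)^{-\nu}\le\frac32$. Then fix an integer $K\ge N/\eta$ with $N\eta^{-\nu}\sum_{j\ge K}j^{-\nu}\le\frac14$. We claim that for $0\le i<N\le m$,
$$\sum_{d=1}^{m-i}w_d\,(K+m-i-d)^{-\nu}\le(K+m)^{-\nu}.\tag{10}$$

- If $d\le\eta(K+m)$, then $K+m-i-d\ge(1-2\eta)(K+m)$. These terms contribute at most $\frac34(K+m)^{-\nu}$.
- If $d>\eta(K+m)$, then $w_d\le N\eta^{-\nu}(K+m)^{-\nu}$. These terms contribute at most $\frac14(K+m)^{-\nu}$.

This proves (10). Choose $C$ so that $b_m\le C(K+m)^{-\nu}$ for $m<N$. By (9), (10) and induction, the same bound holds for all $m$.

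In the finite-range case only $d\le D$ occurs in (9). So $b_m\le\frac12\max\{b_j:j\ge0,\ m-N-D\le j<m\}$ for $m\ge N$, and induction gives the exponential bound. ∎

## 4. Proof of Theorem 1

For integers $j>k$ set
$$V_j=V(j,j-1),\qquad A_{jk}=V_jU_0(j-1-k)|_X.$$
By Lemma 5 and (7), the $A_{jk}$ act on $X$ and satisfy the bound in Lemma 6 with $\nu=n+1>2$ and $C_0=C_0(n,\rho,\Lambda)$. For odd $n$ they vanish when $j-k$ is large. Let $S_{jk}$ and $\sigma$ be as in that lemma.

For $f\in\mathcal H$ and $j>k$ put
$$g_j=V_jU(j-1,k)f\in X,\qquad h_j=V_jU_0(j-1-k)f\in X.$$
Iterating $U(j,j-1)=U_0(1)+V_j$ gives
$$U(j,k)f=U_0(j-k)f+\sum_{k<i\le j}U_0(j-i)g_i.\tag{11}$$
Hence $g_j=h_j+\sum_{k<i<j}A_{ji}g_i$. The unique solution of this recursion is
$$g_j=\sum_{k<l\le j}S_{jl}h_l.\tag{12}$$
If $f\in X$, then $h_j=A_{jk}f$, and the recursion is the one that defines $S_{jk}f$. Thus
$$S_{jk}=V_jU(j-1,k)|_X\qquad(j>k).\tag{13}$$

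**Proposition 7.** If (8) holds for some $N$, then (D) holds. Conversely, (D) implies $\|S_{jk}\|\le C\omega(j-k)$.

*Proof.* Assume (8), and let $f\in\mathcal H_R$ with $R\ge\rho+1$. Lemma 6 gives $\|S_{jl}\|\le C\omega(j-l)$.

For even $n$, the convolution of two sequences that are $O((1+m)^{-n-1})$ is again $O((1+m)^{-n-1})$. For odd $n$, the sequences estimated in (7) have finite support. In either case (7) and (12) give $\|g_j\|\le C\omega(j-k)\|f\|$. Then (7) and (11) give
$$\|V(j,k)f\|_R\le C\omega(j-k)\|f\|.$$
This is (D) at integer times.

For real times, (D) is trivial if $t-s\le2$. Otherwise let $k=\lceil s\rceil$ and $j=\lfloor t\rfloor$. We have
$$\begin{aligned}V(t,k)&=U(t,j)V(j,k)+V(t,j)U_0(j-k),\\ V(t,s)&=V(t,k)U(k,s)+U_0(t-k)V(k,s).\end{aligned}$$
By (5) and (7), the first identity extends the bound to real $t$. The second then extends it to real $s$, since $V(k,s)f\in X$.

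For the converse, (13) gives $S_{jk}=A_{jk}+V_jV(j-1,k)|_X$. Now apply (D), Lemma 5 and (7). ∎

**(D) implies (b), (c) and (4).** The expansion (4) follows from (D) and (6). In particular $|U(s+\tau,s)f|_{R_0}\le C(1+\tau)^{-n}\|f\|$ for $f\in\mathcal H_{R_0}$. This bound also holds for odd $n$, by (D) and Huygens' principle. It gives (b) and (c).

**Each of (b), (c) implies (a).** In both cases the supremum in (a) tends to $0$ as $L\to\infty$. For (c), use the Cauchy–Schwarz inequality.

**(a) implies (D).** Dilating $t$ and $x$ by the same factor, we may assume $R_0=\rho+2$. This changes the parameters and norms only by factors depending on $n,\rho,R_0$.

Let $g\in X$ and $i\ge2$. By (13), Lemma 5 and (5),
$$\|S_{k+i,k}g\|\le C|U(k+i-1,k)g|_{\rho+1}\le C\int_{i-2}^{i-1}|U(k+\tau,k)g|_{\rho+2}\,d\tau.$$
For $i=0,1$ we have $\|S_{k+i,k}g\|\le C\|g\|$. Take $N=\lfloor L\rfloor$. By (a), the left side of (8) is at most
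$$C(L^{-1}+\varepsilon_0)\|g\|\le2C\varepsilon_0\|g\|.$$
Here $C$ and $\sigma$ depend only on $n,\rho,\Lambda$. So (8) holds if $\varepsilon_0$ is small enough, and Proposition 7 gives (D). ∎

**Optimality of the exponent in (D).** Let $n$ be even and let $a\not\equiv1$ be scalar and periodic. Take compactly supported $f=(0,f_2)$ with $\int f_2=0$ and $\int yf_2(y)\,dy=e\in\mathbb R^n\setminus\{0\}$. The formula for the fundamental solution gives $t^{n+1}\nabla u_0\to-(n-1)\gamma_ne$ locally uniformly. Moreover,
$$P(u-u_0)=\operatorname{div}((a-1)\nabla u_0).$$
Suppose that $u-u_0=o(t^{-n-1})$ locally. Translate time by $mT$, multiply by $(mT)^{n+1}$, and let $m\to\infty$ in the sense of distributions. This gives $e\cdot\nabla a=0$, which forces $a\equiv1$. So the exponent $n+1$ cannot be improved for any such $a$.

## 5. Periodic coefficients: proof of Theorem 2

By a dilation we take $T=1$. Write $V=V(1,0)$ and $S_m=S_{m0}$. Periodicity gives $S_{jk}=S_{j-k}$.

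### 5.1 Proof of part 1

With $z=e^{i\theta}$, the cut-off resolvent in (H2) equals $-zF(z)$. For $n\ge3$, the norms of $\mathcal H$ and $\dot H^1\times L^2$ give equivalent operator norms on operators cut off on both sides. Therefore (H2) implies (B).

Assume (B). Parseval's identity on circles $|z|=r<1$ gives
$$\sum_{m\ge0}\|\psi_1U(m,0)\psi_2g\|^2\le C\|g\|^2.$$
By (13) and Lemma 5, $S_m=V\psi_1U(m-1,0)\psi_2|_X$ for $m\ge1$. Hence $\sum_m\|S_mg\|^2\le C\|g\|^2$. The left side of (8) is then at most $CN^{-1/2}\|g\|$. So (8) holds for large $N$, and (D) follows.

Finally assume (D). For even $n\ge4$, the coefficients of $F$ are $O(m^{1-n})$ for any cutoffs, so $F$ is continuous on the closed unit disc. For odd $n$ they decay exponentially, so $F$ is holomorphic on a larger disc. This is (H2). ∎

### 5.2 High frequencies

Now let $a$ be smooth, and write $\|\cdot\|_{\rm ess}$ for the norm modulo compact operators. The next lemma is of a standard type; compare [KT] and [Sb].

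We use the standard pseudodifferential calculus [Ta], in particular three facts:

- Powers of positive elliptic operators are pseudodifferential.
- Conjugation by the propagator of a self-adjoint first-order operator transports principal symbols along its Hamiltonian flow (Egorov's theorem).
- The essential $L^2$ norm of a spatially localized classical operator of order $0$ is the supremum of the modulus of its principal symbol.

**Lemma 8.** For $\chi\in C_c^\infty$ and $t\ge0$,
$$\|\chi U(t,0)\chi\|_{\rm ess}\asymp\sup_{\text{rays}}|\chi(x(t))\chi(x(0))|\Big(\frac{|\xi(t)|}{|\xi(0)|}\Big)^{1/2},$$
with constants depending only on $\Lambda$.

*Proof.* Let $G(t)=(1-\operatorname{div}a(t)\nabla)^{1/4}$. It has order $\frac12$ and principal symbol $H^{1/2}$. Let $\Gamma=G'G^{-1}$, which has order $0$. For a solution $u$ with data $f\in\mathcal H$, put
$$w_\pm=G^{-1}u_t\pm iGu\in C(\mathbb R;H^{1/2}).$$
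Write $\equiv$ for equality modulo operators of order $-1$ applied to $(w_+,w_-)$. Since $u_{tt}=-G^4u+u$,
$$\partial_tw_\pm=\pm iG^2w_\pm-G^{-1}G'G^{-1}u_t\pm iG'u+G^{-1}u\equiv\pm iG^2w_\pm-\Gamma w_\mp.$$
Consequently $\tilde w_\pm=w_\pm\pm\frac i2\Gamma G^{-2}w_\mp$ satisfies
$$\partial_t\tilde w_\pm\equiv\pm iG^2w_\pm-\tfrac12\Gamma w_\mp\equiv\pm iG^2\tilde w_\pm.$$
Let $W_\pm(t)$ be the unitary propagator of $\partial_t=\pm iG(t)^2$ from time $0$. It is bounded on every Sobolev space. By Duhamel's formula, the map $f\mapsto w_\pm(t)-W_\pm(t)w_\pm(0)$ is bounded from $\mathcal H$ to $H^{3/2}$.

Define $J_tf=(f_2+iG(t)^2f_1,\ f_2-iG(t)^2f_1)$. This is an isomorphism $\mathcal H\to L^2\times L^2$, with bounds depending only on $\Lambda$, and $J_tU(t,0)f=(Gw_+,Gw_-)(t)$.

The commutator $[G^2,\chi]$ has order $0$, and its kernel vanishes unless one of the two variables lies in $\operatorname{supp}\chi$. By Rellich's theorem it is compact from $H^1$ to $L^2$, as is multiplication by $\chi$. Therefore, modulo compact operators,
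$$J_t\,\chi U(t,0)\chi\,J_0^{-1}=\operatorname{diag}_\pm\big(\chi\,G(t)W_\pm(t)G(0)^{-1}\chi\big).$$

By Egorov's theorem, $W_\pm(t)^{-1}\chi G(t)W_\pm(t)G(0)^{-1}\chi$ has order $0$ and principal symbol
$$\chi(x(t))\,\chi(x(0))\left(\frac{H(t,x(t),\xi(t))}{H(0,x(0),\xi(0))}\right)^{1/2},$$
computed along the flow of $\mp H$. The two flows are exchanged by $\xi\mapsto-\xi$. Since $W_\pm(t)$ is unitary and $H\asymp|\xi|$, the lemma follows. ∎

### 5.3 Proof of part 2

By (7), the series
$$A(z)=\sum_{d\ge1}z^d\,VU_0(d-1)|_X$$
converges absolutely and is norm continuous on $|z|\le1$. By the definition of $S_m$, the formal power series $\sum_mS_mz^m$ is the inverse of $I-A(z)$.

**Step 1: (M) holds if and only if $I-A(z)$ is injective for $0<|z|\le1$.**

Let $f$ be an outgoing mode, and put $z=1/\lambda$ and $g=Vf\in X$. Iterating $f=z(U_0(1)f+g)$ gives
$$f=z^mU_0(m)f+\sum_{d=1}^mz^dU_0(d-1)g.$$
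Letting $m\to\infty$,
$$f=\sum_{d\ge1}z^dU_0(d-1)g.\tag{14}$$
Hence $g\ne0$, and applying $V$ gives $g=A(z)g$.

Conversely, let $0\ne g=A(z)g$. By (7), the series (14) defines $f\in\mathcal H_{\rm loc}$. Then $Vf=g$, so $f\neq0$. Also $f=z(U_0(1)f+g)=zU(1,0)f$. Finally $z^mU_0(m)f$ is a tail of (14), so it tends to $0$. Thus $f$ is an outgoing mode.

**Step 2: (D) implies (R) and (M).**

By Proposition 7, $\sum\|S_m\|<\infty$. So $I-A(z)$ is invertible for $|z|\le1$, which gives (M). Also $\|\chi U(t,0)\chi\|\to0$ for every $\chi$, so Lemma 8 gives (R).

**Step 3: (R) and (M) imply (D).**

Fix $\chi$ equal to $1$ on $B_{\rho+1}$ and supported in $B_R$. Rays are straight outside $B_\rho$, so a ray segment with both ends in $\overline{B_R}$ stays in $\overline{B_R}$. By periodicity,
$$\beta_R(j+k)\le\beta_R(j)\beta_R(k)\qquad(j,k\in\mathbb N).$$
Hence (R) forces $\beta_R(m)$ to decay exponentially.

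Since $S_m=V\chi U(m-1,0)\chi|_X$, Lemma 8 gives $\sum\|S_m\|_{\rm ess}<\infty$. So for $|z|\le1$, the series $\sum S_mz^m$ converges in the Calkin algebra of $X$ and inverts $I-A(z)$ there. Thus $I-A(z)$ is Fredholm. Its index is $0$, by continuity from $z=0$.

By (M) and Step 1, $I-A(z)$ is invertible on the closed disc. Its inverse is continuous there, hence bounded, and is holomorphic inside with Taylor coefficients $S_m$. Parseval's identity gives $\sum\|S_mg\|^2\le C\|g\|^2$. As in §5.1, (8) holds for large $N$, and (D) follows. ∎

## 6. Trapping metrics with sharp decay

We first give an explicit sufficient condition for (D). The multiplier is a time-domain variant of the Morawetz–Ludwig multiplier [ML].

**Proposition 9.** Let $n\ge2$, and let $a$ be smooth and satisfy (2). Suppose there are constants $\kappa>\rho$ and $c\in(0,1]$ such that
$$\kappa a\ge\rho I,\qquad a-\kappa\,\partial_ta-x\cdot\nabla a\ge cI.$$
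Then (D) holds.

*Proof.* Let $u$ be a real solution with data $f\in C_c^\infty(B_{\kappa+1})^2$ at time $s$. Put
$$r=|x|,\qquad k(x)=\max(\kappa,r),\qquad Zu=ru_r+\tfrac{n-1}2u,$$
and
$$Q(t)=\int\Big(\frac k2\big(u_t^2+a\nabla u\cdot\nabla u\big)+u_t\,Zu\Big)dx.$$

Integration by parts gives $\int uu_r=-\frac{n-1}2\int u^2/r$. Hence
$$\int\frac{(Zu)^2}r=\int ru_r^2-\frac{(n-1)^2}4\int\frac{u^2}r\le\int k\,a\nabla u\cdot\nabla u,$$
because $ka\ge rI$. Since $|u_tZu|\le\frac r2u_t^2+\frac1{2r}(Zu)^2$, we obtain $Q\ge0$.

The equation and integration by parts give
$$\frac d{dt}\int\frac k2\big(u_t^2+a\nabla u\cdot\nabla u\big)=\frac\kappa2\int(\partial_ta)\nabla u\cdot\nabla u-\int_{r>\kappa}u_tu_r,$$
$$\frac d{dt}\int u_tZu=-\frac12\int\big(u_t^2+(a-x\cdot\nabla a)\nabla u\cdot\nabla u\big).$$
Adding these,
$$-2Q'\ge c\int_{r<\kappa}\big(u_t^2+|\nabla u|^2\big)+\int_{r>\kappa}\big(u_t^2+|\nabla u|^2+2u_tu_r\big)\ge c\,|U(t,s)f|_\kappa^2.$$
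Therefore $\int_s^\infty|U(t,s)f|_\kappa^2\,dt\le2Q(s)/c\le C\|f\|^2$. By linearity and density, condition (c) of Theorem 1 holds with $R_0=\kappa$. ∎

**Proof of Theorem 4.** Let $\varphi$ be the polar angle of $(x_1,x_2)$. Choose $\zeta\in C_c^\infty(B_2\setminus\{x_1=x_2=0\})$ with $0\le\zeta\le1$ and $\zeta=1$ near the unit circle of the $(x_1,x_2)$-plane. For a positive integer $m$ define
$$a(t,x)=1+\frac{\zeta(x)}{2m}\sin(m\Theta),\qquad\Theta=4\log|x|+\varphi-t.$$
This coefficient is smooth and time-periodic, satisfies (2) with $\rho=2$, and has $|a-1|\le1/(2m)$.

Since $(4\partial_t+x\cdot\nabla)\Theta=0$, for large $m$ we have
$$a-4\partial_ta-x\cdot\nabla a\ge1-\frac{1+\|x\cdot\nabla\zeta\|_\infty}{2m}\ge\frac12.$$
Also $4a\ge2$. Proposition 9 with $\kappa=4$ gives (D).

Now let $e_r(t)=(\cos t,\sin t,0,\dots,0)$ and $e_\varphi=\dot e_r$, and set
$$x(t)=e_r(t),\qquad\xi(t)=e^{-t/4}e_\varphi(t).$$
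Along this curve $\Theta\in2\pi\mathbb Z$. So $a=1$ and $\nabla\sqrt a=\frac14\nabla\Theta=e_r+\frac14e_\varphi$ there. Therefore
$$\dot x=e_\varphi=\sqrt a\,\frac\xi{|\xi|},\qquad\dot\xi=-e^{-t/4}\big(e_r+\tfrac14e_\varphi\big)=-|\xi|\,\nabla\sqrt a.$$
These are Hamilton's equations for $H=\sqrt a\,|\xi|$. So this is a ray, and it stays on the unit circle for all $t\in\mathbb R$. ∎

The trapped ray loses frequency at an exponential rate. The mechanism is analogous to the red-shift effect at a black hole horizon [DR, Sb].

## 7. Two supplements

### 7.1 Lower-order terms

**Theorem 10.** Let $n\ge3$. Add to $P$ terms $b_0\partial_t+b\cdot\nabla+q$ whose coefficients are bounded, continuous and zero for $|x|\ge\rho$. Then the equivalence of (a), (b), (c), (D) remains true, as does Theorem 2(1) when all coefficients are $T$-periodic, with two changes:

- $|\cdot|_{R_0}$ is replaced by $\|\cdot\|_{R_0}$;
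- for even $n$, $\omega(\tau)=(1+\tau)^{1-n}$.

The constant $\varepsilon_0$ now also depends on the bounds for the new coefficients.

*Proof.* Take $X=\mathcal H_{\rho+1}$. The proof of Lemma 5 shows that $V$ maps into $X$ and annihilates data vanishing on $B_{\rho+1}$. Hence $\|Vf\|\le C\|f\|_{\rho+1}$, and the last two statements of (5) hold.

By (6), the bounds (7) hold with exponent $n-1$ in place of $n+1$. For even $n\ge4$, Lemma 6 applies with $\nu=n-1>2$. For odd $n$, its finite-range case applies. The proofs of the equivalences in §4 and §5.1 use only these facts. ∎

In particular, for compactly supported periodic potentials satisfying (H2), the rate $1/(\tau\ln^2\tau)$ improves to $\tau^{1-n}$.

### 7.2 Data without compact support

Call $(p,q)$ *admissible* if $2\le p\le\infty$, $q<\infty$ and $\frac1p+\frac nq=\frac n2-1$. We use three published estimates.

- **(E1)** $\int_{\mathbb R}|U_0(t)f|_R^2\,dt\le C_R|f|_\infty^2$. For $n\ge3$ the same holds with $\|\cdot\|_R$ on the left. See [SS, Lemma 2.2], and [MT] or [K1, §4] for even $n$.
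- **(E2)** Let $n\ge3$ and let $(p,q)$ be admissible. If $\Box v$ is supported in $|x|\le R$, then $\|v\|_{L^pL^q}\le C(|(v,v_t)(0)|_\infty+\|\Box v\|_{L^2L^2})$ [MT, Theorem 6].
- **(E3)** Let $n\ge3$ and let $a$ be smooth with bounded derivatives. On each time interval $[j,j+1]$, for admissible $(p,q)$, we have $\|v\|_{L^pL^q}\le C(\|(v,v_t)(j)\|+\|Pv\|_{L^1L^2})$, with $C$ independent of $j$ [T].

**Corollary 11.** Assume (2) and (D). Then for all $f\in\mathcal H$,
$$\sup_{t\ge0}|U(t,0)f|_\infty^2+\int_0^\infty|U(t,0)f|_R^2\,dt\le C_R|f|_\infty^2.$$
If $n\ge3$ and $a$ is smooth with bounded derivatives, the solution of (1) with $s=0$ also satisfies
$$\|u\|_{L^p(\mathbb R_+;L^q)}\le C|f|_\infty$$
for every admissible $(p,q)$. This includes $p=2$ when $n\ge4$.

*Proof.* Take $k=0$ in §4. By (E1) and the free local energy inequality,
$$\sum_j|U_0(j)f|_R^2\le C|f|_\infty^2.\tag{15}$$
So $\|(h_j)\|_{\ell^2}\le C|f|_\infty$ by Lemma 5. Then (12), Proposition 7 and Young's inequality give $\|(g_j)\|_{\ell^2}\le C|f|_\infty$.

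Now (11), (7), (5) and Young's inequality give the integrated bound. For $n\ge3$ they give it with $\|\cdot\|_R$ in place of $|\cdot|_R$.

Since $U_0$ preserves the energy norm, the dual of (15) is
$$\Big|\sum_{i=1}^jU_0(-i)g_i\Big|_\infty\le C\|(g_i)\|_{\ell^2}.$$
With (11) and Lemma 5, this bounds the energy for all $t\ge0$.

For the Strichartz estimate, take $\chi\in C_c^\infty$ equal to $1$ near $\overline{B_\rho}$. Then
$$\Box((1-\chi)u)=[\Delta,\chi]u=-P(\chi u).$$
The middle term has compact spatial support, and its $L^2L^2$ norm is at most $C|f|_\infty$. Apply (E2) to $(1-\chi)u$. Apply (E3) to $\chi u$ on each interval $[j,j+1]$, and sum using $\ell^2\subset\ell^p$. ∎
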